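# Multilinear extrapolation on function spaces: an exact criterion, general bases, and matrix weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao recently proved multilinear Rubio de Francia extrapolation to Banach function spaces on $\mathbb R^d$, for scalar weights and cubes, assuming that a multisublinear maximal operator is bounded. We replace this sufficient condition by a necessary and sufficient one, valid for every basis of sets and at all endpoints. We deduce that Cao's condition is sufficient for every Muckenhoupt basis, and is then also necessary away from the endpoints. For general bases it is not sufficient. The same method proves multilinear extrapolation for matrix weights, with constants independent of the sizes of the matrices.

## 1. Introduction

### 1.1. Setting

Let $(\Omega,\mu)$ be a σ-finite measure space. A *basis* is any nonempty family $\mathcal B$ of sets of finite positive measure. We write $\langle f\rangle_Q$ for the mean of $f$ over $Q\in\mathcal B$, and $\langle f\rangle_{t,Q}=\langle |f|^t\rangle_Q^{1/t}$, an essential supremum if $t=\infty$. A *weight* is a measurable function with values in $(0,\infty)$. Suprema of families of functions are essential (lattice) suprema, and $Mf=\sup_Q\langle |f|\rangle_Q1_Q$.

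Fix $m\ge1$, $r_1,\dots,r_m\in(0,\infty)$ and $s\in(0,\infty]$. Put $1/r=\sum_j1/r_j$, and likewise $1/p=\sum_j1/p_j$. We call $\vec p$ *admissible* if $r_j\le p_j\le\infty$ and $p\le s$, and *interior* if $r_j<p_j\le\infty$ and $p<s$. For weights $w_1,\dots,w_m$ with product $w$, set
$$[\vec w]_{\vec p}=\sup_{Q\in\mathcal B}\langle w\rangle_{t_0,Q}\prod_{j=1}^m\langle w_j^{-1}\rangle_{t_j,Q},\qquad \frac1{t_0}=\frac1p-\frac1s,\quad \frac1{t_j}=\frac1{r_j}-\frac1{p_j}.$$
This defines the class $A_{\vec p,(\vec r,s)}$ of [LMO]. We consider families $\mathcal F$ of tuples $(f,f_1,\dots,f_m)$ of nonnegative measurable functions such that
$$\|fw\|_p\le\Phi([\vec w]_{\vec p})\prod_{j=1}^m\|f_jw_j\|_{p_j}\qquad\text{whenever }[\vec w]_{\vec p}<\infty, \tag{1}$$
where $\Phi:(0,\infty)\to(0,\infty)$ is nondecreasing.

A Banach function space has the ideal and Fatou properties and contains a strictly positive function [LN]. We use the notation
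$$\|f\|_{Z^\theta}=\big\||f|^{1/\theta}\big\|_Z^\theta,\qquad \|(g_Q)\|_{Z(\ell^u)}=\big\|\,\|(g_Q)\|_{\ell^u}\big\|_Z .$$
The quasi-norm of $f$ in a product $\prod Z_j$ is the infimum of $\prod\|g_j\|_{Z_j}$ over $|f|\le\prod|g_j|$.

Throughout, $X_1,\dots,X_m$ are quasi-Banach function spaces and $X=\prod X_j$. We assume that each $X_j^{m\theta}$ is a Banach function space for some $\theta>0$. We fix such a $\theta$, small enough that $\theta\le r$ and $\theta<s$. If the $X_j$ are Banach, $r_j\ge1$ and $s>1$, one may take $\theta=1/m$. Put
$$Y_j=X_j^\theta,\quad R_j=r_j/\theta\quad(1\le j\le m),\qquad Y_0=(X^\theta)',\quad R_0=(s/\theta)'.$$
We use two standard facts [Lo, Sch]. The Calderón product $X^\theta$ is a Banach function space, so it is normed by its associate space $Y_0$. By Lozanovskii's factorization theorem,
$$Y_0Y_1\cdots Y_m=L^1\quad\text{isometrically.}\tag{2}$$

We say that *extrapolation holds from $\vec p$* if, for all $\mathcal F$ and $\Phi$ satisfying (1), there is a constant $C$ with $\|f\|_X\le C\prod\|f_j\|_{X_j}$ on $\mathcal F$. All such inequalities are understood for tuples whose norms on the right are finite.

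Finally, let $\mathcal N$ be the norm, from $Y_0\times\dots\times Y_m$ to $L^1$, of
$$\mathcal M(h_0,\dots,h_m)=\sup_{Q\in\mathcal B}\prod_{j=0}^m\langle h_j\rangle_{R_j,Q}1_Q .$$

### 1.2. Previous results

Multilinear extrapolation to weighted Lebesgue spaces is due to Li, Martell and Ombrosi [LMO]. Infinite exponents and sharp bounds are treated in [LMMOV, N1]. For $m=1$, extrapolation to function spaces is known for general bases under bounds for $M$ on a space and its associate [CMM, N2].

The best multilinear result is due to Cao [C, Theorem 1.1], and answers a problem raised in [N2]:

> Let $\mathcal B$ be the cubes of $\mathbb R^d$, let the $X_j$ be Banach, and let $r_j\ge1$, $s>1$, $\theta=1/m$. If $\mathcal N<\infty$, then (1) implies $\|f\|_X\le C\,\Phi(C\mathcal N^m)\prod_j\|f_j\|_{X_j}$.

Quasi-Banach versions follow by rescaling. For $r_j=1$ and $s=\infty$, Cao also obtains a converse using Riesz transforms [C, Theorem 1.4]. For $m=1$ and cubes, [SIN] characterizes the boundedness of $M$ on $X$ and $X'$ by a vector-valued maximal inequality.

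For matrix weights, linear extrapolation is due to Bownik and Cruz-Uribe [BC]; see also [HY] for a different type of matrix-weighted theory. Multilinear matrix weights were introduced by Kakaroumpas and Nieraeth [KN]. To my knowledge no extrapolation theorem was known for them when $m\ge2$, even between Lebesgue spaces.

### 1.3. New results

Let $K_{\vec p}$ be the least constant in
$$\Big\|\Big(b_Q\prod_{j=1}^m\langle f_{j,Q}\rangle_{r_j,Q}\Big)_Q\Big\|_{X(\ell^p)}\le K_{\vec p}\prod_{j=1}^m\|(f_{j,Q})_Q\|_{X_j(\ell^{p_j})}.\tag{3}$$
Here $Q$ runs over any finite subfamily of $\mathcal B$, the $f_{j,Q}\in X_j$ are bounded, and $b_Q\ge0$ is supported in $Q$ with $\langle b_Q\rangle_{s,Q}\le1$. If $s=\infty$, it suffices to take $b_Q=1_Q$.

**Theorem A.** *For every basis and every admissible $\vec p$, extrapolation holds from $\vec p$ if and only if $K_{\vec p}<\infty$. In that case (1) implies, for every $0<\varepsilon<1$,*
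$$\|f\|_X\le(2\varepsilon^{-m-1})^{1/\theta}\,\Phi\big((1-\varepsilon)^{-(m+3)/\theta}K_{\vec p}\big)\prod_{j=1}^m\|f_j\|_{X_j}.$$
*Moreover, if $C,A$ are constants such that (1) always implies $\|f\|_X\le C\Phi(A)\prod\|f_j\|_{X_j}$, then $K_{\vec p}\le CA$.*

For cubes we have $K_{\vec p}\le C\mathcal N^{1/\theta}$ (Lemma 4, and Lemma 5 with $W_j=1$). Thus Theorem A contains Cao's theorem.

It is strictly stronger even for cubes. If $s=\infty$ and all $p_j=\infty$, then $K_{\vec p}$ is the norm of $\sup_Q\prod_{j\ge1}\langle f_j\rangle_{r_j,Q}1_Q$ from $X_1\times\dots\times X_m$ to $X$. For $r_j=1$ and $X_j=L^2+L^\infty$ this is finite. However, $\mathcal N=\infty$, because $\mathcal M(h,1,\dots,1)=Mh\notin L^1$ for $h\neq0$.

Next let $[\sigma]_{A_q}=\sup_Q\langle\sigma\rangle_Q\langle\sigma^{-1}\rangle_{1/(q-1),Q}$. We call $\mathcal B$ a *Muckenhoupt basis* if, for each $1<q<\infty$, the norm of $M$ on $L^q(\sigma)$ is bounded by a finite nondecreasing function of $[\sigma]_{A_q}$. Examples are cubes, axis-parallel rectangles, and balls in a doubling metric measure space.

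**Theorem B.** *Let $\mathcal B$ be a Muckenhoupt basis and $r<s$. The following are equivalent.*

- (i) *$\mathcal N<\infty$.*
- (ii) *There are $1<q<\infty$ and $C$ such that, for each $0\le j\le m$, every nonzero $h\in Y_j$ is dominated by a weight $F$ with $\|F\|_{Y_j}\le C\|h\|_{Y_j}$ and $[F^{R_j}]_{A_q}\le C$.*
- (iii) *Extrapolation holds from every admissible $\vec p$.*
- (iv) *Extrapolation holds from some interior $\vec p$.*

*For general bases, (i) does not imply (iii).*

Condition (ii) splits the multilinear hypothesis into $m+1$ conditions, each on a single space.

For the last theorem, $\mathcal B$ is the family of cubes in $\mathbb R^d$. Let $W_j$ be measurable functions with values in the positive definite $n_j\times n_j$ matrices. Put
$$W=W_1\otimes\dots\otimes W_m,\qquad k_j(x,y)=\|W_j(x)W_j(y)^{-1}\|.$$
We use the Roudenko-type characteristic (cf. [KN])
$$[\vec W]_{\vec p}=\sup_Q\Big\langle x\mapsto\prod_{j=1}^m\langle k_j(x,\cdot)\rangle_{t_j,Q}\Big\rangle_{t_0,Q}.$$
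Write $\ell_j=\log k_j$ and
$$B=\sup_Q\sum_{j=1}^m\frac1{|Q|^2}\int_Q\int_Q|\ell_j(x,y)|\,dx\,dy .$$
For scalar weights, $B<\infty$ means that each $\log W_j\in\mathrm{BMO}$. If $B<\infty$, define for $1\le j\le m$
$$\alpha_{j,Q}(y)=\langle\ell_j(\cdot,y)\rangle_Q,\qquad\beta_{j,Q}(x)=\langle\ell_j(x,\cdot)\rangle_Q,\qquad\alpha_{0,Q}=\sum_{j=1}^m\beta_{j,Q}.$$
Let $\mathcal N_{\vec W}$ be the norm, from $Y_0\times\dots\times Y_m$ to $L^1$, of
$$\mathcal M_{\vec W}(h_0,\dots,h_m)=\sup_Q\prod_{j=0}^m\langle e^{\theta\alpha_{j,Q}}h_j\rangle_{R_j,Q}1_Q .$$
If all $W_j=1$, then $B=0$ and $\mathcal N_{\vec W}=\mathcal N$.

**Theorem C.** *Let $\vec p$ be admissible. Let $f_j$ take values in $\mathbb C^{n_j}$ and $f$ in $\bigotimes_j\mathbb C^{n_j}$. Suppose that, for all matrix weights with $[\vec V]_{\vec p}<\infty$,*
$$\|Vf\|_p\le\Phi([\vec V]_{\vec p})\prod_{j=1}^m\|V_jf_j\|_{p_j}.\tag{4}$$

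(a) *If $B<\infty$ and $\mathcal N_{\vec W}<\infty$, then*
$$\big\||Wf|\big\|_X\le C\,\Phi\big(e^{C(1+B)}\mathcal N_{\vec W}^{1/\theta}\big)\prod_{j=1}^m\big\||W_jf_j|\big\|_{X_j}.$$

(b) *If $\vec q$ is interior and $[\vec W]_{\vec q}<\infty$, then*
$$\|Wf\|_q\le C\,\Phi\big(C[\vec W]_{\vec q}^{\,C}\big)\prod_{j=1}^m\|W_jf_j\|_{q_j}.$$

*The constants depend only on $d,m,\theta$ and the exponents, and not on $n_1,\dots,n_m$.*

We do not claim that the power of $[\vec W]_{\vec q}$ in (b) is optimal.

**Method and credit.** All three theorems follow from Proposition 3, a minimax argument that uses no geometry of the basis. The link between vector-valued and weighted inequalities goes back to Rubio de Francia [GR, Chapter VI]. Logarithmic coordinates, weak compactness and stopping cubes appear in Cao's proof. Rutsky [R] used Lozanovskii factorization to construct Muckenhoupt majorants, and condition (ii) is a form of his $A_q$-regularity. Lemma 2 is a change of density in the spirit of Maurey [Ma].

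## 2. Construction of weights

The first lemma is a version of Ky Fan's lemma [FGH].

**Lemma 1.** *Let $\mathcal C$ be a nonempty, closed, bounded, convex subset of a Hilbert space. Let $\Gamma_i:\mathcal C\to(-\infty,\infty]$ be a family of convex, lower semicontinuous functions. Suppose that every finite combination of the $\Gamma_i$ with strictly positive coefficients is nonpositive somewhere. Then there is a point at which all $\Gamma_i$ are nonpositive.*

*Proof.* The set $\mathcal C$ is weakly compact and the $\Gamma_i$ are weakly lower semicontinuous. It is therefore enough to treat $N<\infty$ functions. Consider
$$D=\{y\in\mathbb R^N:\text{ there is }x\in\mathcal C\text{ with }\Gamma_i(x)\le y_i\text{ for all }i\}.$$
It is nonempty by hypothesis, and it is convex. By compactness it is closed and bounded below in each coordinate.

If $0\notin D$, there is $\lambda$ with $\inf_{y\in D}\lambda\cdot y>0$. Since $D$ is stable under increasing coordinates, $\lambda\ge0$. Since $D$ is bounded below, we may increase $\lambda$ slightly to make all $\lambda_i>0$. This contradicts the hypothesis. ∎

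**Lemma 2.** *Let $0<R<\infty$, $R\le P\le\infty$ and $1/T=1/R-1/P$. Let $c_1,\dots,c_N\in L^R$ be nonnegative and nonzero, and let $\lambda_k>0$ have sum $1$. Then there are functions $e_k\ge0$ with $\|(e_k)\|_{\ell^P}\le1$ a.e., and a probability density $\rho$, positive wherever some $c_k$ is, such that*
$$\sum_k\lambda_k\log\|c_k\rho^{-1/P}\|_T\le\sum_k\lambda_k\log\big(\lambda_k^{-1/P}\|c_ke_k\|_R\big).$$

Here $c_k\rho^{-1/P}=0$ where $c_k=0$.

*Proof.* Raising $c_k$ and $e_k$ to the power $R$ and dividing the exponents by $R$, we may assume $R=1$ and $T=P'$.

The allowed tuples $e$ form a convex, weak-* compact subset of $(L^\infty)^N$. Choose $e$ maximizing $\prod_k N_k^{\lambda_k}$, where $N_k=\int c_ke_k$. All $N_k$ are positive. Put
$$u_k=\lambda_kc_k/N_k,\qquad\rho=\|(u_k)\|_{\ell^{P'}}.$$
Differentiating along the segment from $e$ to any allowed $e'$ gives $\int\sum_k u_ke_k'\le1$, with equality for $e'=e$. Taking the supremum over $e'$ gives $\int\rho=1$.

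Let $z_k=\lambda_k^{1/P}\|c_k\rho^{-1/P}\|_{P'}/N_k$. If $P>1$, then
$$\sum_k\lambda_kz_k^{P'}=\int\rho^{-P'/P}\sum_ku_k^{P'}=\int\rho=1 .$$
If $P=1$, then $z_k=\|u_k/\rho\|_\infty\le1$. In both cases $\sum_k\lambda_k\log z_k\le0$, by Jensen's inequality. ∎

**Proposition 3.** *Let $(Y_j)_{j\in J}$ be $n$ Banach function spaces with $\prod_j Y_j=L^1$ isometrically. Let*
$$0<R_j<\infty,\qquad R_j\le P_j\le\infty,\qquad\sum_j\frac1{P_j}=1,\qquad\frac1{T_j}=\frac1{R_j}-\frac1{P_j}.$$
*For $Q\in\mathcal B$ let $a_{j,Q}$ be weights on $Q$. Suppose that, for all finitely supported families $0\le g_{j,Q}\in Y_j$,*
$$\sum_Q\mu(Q)\prod_j\langle a_{j,Q}\,g_{j,Q}\rangle_{R_j,Q}\le L\prod_j\|(g_{j,Q})_Q\|_{Y_j(\ell^{P_j})}\tag{5}$$
*with $L<\infty$. Let $0<\varepsilon<1$, and let $h_j\ge0$ satisfy $\|h_j\|_{Y_j}<1$.*

(a) *There are weights $F_j\ge\varepsilon h_j$ and $\rho_j$, with $\|F_j\|_{Y_j}\le1$ and $\int\rho_j\le1$, such that*
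$$\prod_j\rho_j^{1/P_j}\le(1-\varepsilon)^{-n-1}\prod_jF_j,\qquad\sup_Q\prod_j\langle a_{j,Q}F_j\rho_j^{-1/P_j}\rangle_{T_j,Q}\le\frac L{1-\varepsilon}.\tag{6}$$

(b) *There are weights $v_j$ with $\prod_j v_j=1$ such that*
$$\prod_j\|h_jv_j\|_{P_j}\le2\varepsilon^{-n},\qquad\sup_Q\prod_j\langle a_{j,Q}/v_j\rangle_{T_j,Q}\le(1-\varepsilon)^{-n-2}L .\tag{7}$$

*Proof.* Adding a small strictly positive function, we may assume $h_j>0$. Put $h=\prod h_j$ and $d\nu=h\,d\mu$. Then $\nu(\Omega)\le1$, and $\nu$ has the same null sets as $\mu$.

*Step 1: the convex set.* Write $F_j=h_je^{\xi_j}$ and $\rho_j=he^{\eta_j}$. Let $\mathcal C$ be the set of measurable $(\xi_j,\eta_j)_{j\in J}$ for which
$$F_j\ge\varepsilon h_j,\qquad\rho_j\ge\varepsilon h,\qquad\|F_j\|_{Y_j}\le1,\qquad\int\rho_j\,d\mu\le1 .$$
It contains $0$. On $\mathcal C$ we have $\xi_j,\eta_j\ge\log\varepsilon$, as well as
$$\int e^{\eta_j}d\nu\le1,\qquad\int e^{\xi_j}d\nu=\int F_j\prod_{i\ne j}h_i\,d\mu\le1 .$$
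Hence $\mathcal C$ is a bounded subset of $L^2(\nu)^{2n}$. It is convex by the arithmetic–geometric mean inequality. It is closed by the Fatou property, applied along a.e. convergent subsequences.

*Step 2: the constraints.* For $Q\in\mathcal B$, and for measurable $E$ with $\nu(E)>0$, define
$$\Gamma_Q=\sum_j\log\langle a_{j,Q}F_j\rho_j^{-1/P_j}\rangle_{T_j,Q}-\log\frac L{1-\varepsilon},\qquad\Gamma_E=\int_E\Delta\,d\nu,$$
where
$$\Delta=\log\frac{(1-\varepsilon)^{n+1}\prod_j\rho_j^{1/P_j}}{\prod_jF_j}=(n+1)\log(1-\varepsilon)+\sum_j\Big(\frac{\eta_j}{P_j}-\xi_j\Big).$$
Each $\Gamma_E$ is affine and continuous. Each $\Gamma_Q$ takes values in $(-\infty,\infty]$, is convex by Hölder's inequality, and is lower semicontinuous by Fatou's lemma. A point at which all these functions are nonpositive satisfies (6).

By Lemma 1 it suffices to prove the following. Let $\phi$ be a probability density with $\phi/h$ bounded, and let $\lambda_Q>0$ be finitely many numbers with sum $1$. Then some point of $\mathcal C$ satisfies both
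$$\int\Delta\,\phi\,d\mu\le0\qquad\text{and}\qquad\sum_Q\lambda_Q\Gamma_Q\le0 .$$

*Step 3: choice of $F_j$.* Since $\prod Y_j=L^1$, there are $G_j\ge0$ with $\|G_j\|_{Y_j}\le1$ and $(1-\varepsilon)\phi\le\prod G_j$. Set
$$F_j=\varepsilon h_j+(1-\varepsilon)G_j .$$
Then $\prod F_j\ge(1-\varepsilon)^{n+1}\phi$. By $\log x\le x-1$ and Hölder's inequality, *every* allowed choice of the $\rho_j$ gives
$$\int\Delta\,\phi\,d\mu\le\int_{\{\phi>0\}}\phi\log\frac{\prod_j\rho_j^{1/P_j}}{\phi}\,d\mu\le\int\prod_j\rho_j^{1/P_j}d\mu-1\le0 .$$

*Step 4: choice of $\rho_j$.* By (5) for a single set, $c_{j,Q}=a_{j,Q}F_j1_Q$ belongs to $L^{R_j}$. For each $j$, apply Lemma 2 to $(c_{j,Q})_Q$ and $(\lambda_Q)_Q$, obtaining $e_{j,Q}$ and $\tilde\rho_j$. Set
$$\rho_j=\varepsilon h+(1-\varepsilon)\tilde\rho_j .$$
Sum the inequalities of Lemma 2 over $j$, using $\sum1/P_j=1$ and $\sum1/T_j=\sum1/R_j-1$. This gives
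$$\sum_Q\lambda_Q\Gamma_Q\le\sum_Q\lambda_Q\log\Big(\frac{\mu(Q)}{L\lambda_Q}\prod_j\langle a_{j,Q}F_je_{j,Q}\rangle_{R_j,Q}\Big).$$
By Jensen's inequality, the right side is at most
$$\log\Big(\frac1L\sum_Q\mu(Q)\prod_j\langle a_{j,Q}F_je_{j,Q}\rangle_{R_j,Q}\Big).$$
This is nonpositive by (5) with $g_{j,Q}=F_je_{j,Q}$. Part (a) follows.

*Step 5: the weights.* Take $F_j,\rho_j$ from (a), and put $F=\prod F_j$ and $\rho_j^0=(1-\varepsilon)^{n+1}\rho_j$. Then
$$\prod_j(\rho_j^0)^{1/P_j}\le F<\prod_j(\rho_j^0+F)^{1/P_j}.$$
Hence there is a measurable $\tau:\Omega\to[0,1]$ such that $\rho_j^*=(\rho_j^0)^{1-\tau}(\rho_j^0+F)^\tau$ satisfies $\prod_j(\rho_j^*)^{1/P_j}=F$. Note that $\rho_j^*\ge\rho_j^0$ and $\int\rho_j^*\le2$.

Let $v_j=(\rho_j^*)^{1/P_j}/F_j$. Then $\prod v_j=1$ and $\|h_jv_j\|_{P_j}\le2^{1/P_j}/\varepsilon$. The second inequality in (7) follows from (6) and $\rho_j^*\ge\rho_j^0$. ∎

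## 3. Proof of Theorem A

We return to the spaces $Y_j$ and exponents $R_j$ of §1.1. Put $P_j=p_j/\theta$ for $j\ge1$, and $P_0=(p/\theta)'$. Then $\sum_{j=0}^m1/P_j=1$, and $T_j=t_j/\theta$ for $0\le j\le m$.

**Lemma 4.** *For these data and $a_{j,Q}=1$, the least constant in (5) is $K_{\vec p}^\theta$.*

*Proof.* By monotone convergence, it suffices to test (5) on bounded functions. For $j\ge1$ put $g_{j,Q}=|f_{j,Q}|^\theta$, and let $c_Q=\prod_{j\ge1}\langle g_{j,Q}\rangle_{R_j,Q}$. The $\theta$-th power of the left side of (3) is
$$\|(c_Qb_Q^\theta)\|_{X^\theta(\ell^{p/\theta})}=\sup\Big\{\sum_Qc_Q\int b_Q^\theta\,g_{0,Q}\ :\ g_{0,Q}\ge0,\ \|(g_{0,Q})\|_{Y_0(\ell^{P_0})}\le1\Big\}.$$
The supremum of $\int b_Q^\theta g_{0,Q}$ over the allowed $b_Q$ is $\mu(Q)\langle g_{0,Q}\rangle_{R_0,Q}$. ∎

**Sufficiency.** Assume $K_{\vec p}<\infty$, and let $(f,f_1,\dots,f_m)$ satisfy (1). By homogeneity we may suppose $\|f_j\|_{X_j}<1$. Let $h_j=f_j^\theta$ for $j\geq1$, and let $h_0\ge0$ satisfy $\|h_0\|_{Y_0}<1$.

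By (2) and Lemma 4, Proposition 3(b) applies with $n=m+1$ and $L=K_{\vec p}^\theta$. Put $w_j=v_j^{1/\theta}$ for $j\ge1$. Then $w^\theta=1/v_0$, so
$$[\vec w]_{\vec p}^\theta=\sup_Q\prod_{j=0}^m\langle1/v_j\rangle_{T_j,Q}\le(1-\varepsilon)^{-m-3}K_{\vec p}^\theta .$$
By Hölder's inequality, (1) and (7),
$$\int f^\theta h_0\le\|fw\|_p^\theta\,\|h_0v_0\|_{P_0}\le\Phi([\vec w]_{\vec p})^\theta\prod_{j=0}^m\|h_jv_j\|_{P_j}\le2\varepsilon^{-m-1}\Phi([\vec w]_{\vec p})^\theta.\tag{8}$$
Insert the bound for $[\vec w]_{\vec p}$ and take the supremum over $h_0$.

**Necessity.** Let $\mathcal F_0$ consist of all tuples
$$f=\Big\|\Big(b_Q\prod_j\langle f_{j,Q}\rangle_{r_j,Q}\Big)_Q\Big\|_{\ell^p},\qquad f_j=\|(f_{j,Q})_Q\|_{\ell^{p_j}},$$
with data as in (3). Hölder's inequality gives
$$\|b_Qw\|_p\le\mu(Q)^{1/p}\langle w\rangle_{t_0,Q},\qquad\langle f_{j,Q}\rangle_{r_j,Q}\le\mu(Q)^{-1/p_j}\langle w_j^{-1}\rangle_{t_j,Q}\|f_{j,Q}w_j\|_{p_j}.$$
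Multiply these inequalities and apply Hölder's inequality in $Q$. This shows that $\mathcal F_0$ satisfies (1) with $\Phi(t)=t$. The extrapolated inequality for $\mathcal F_0$ is exactly (3). This proves necessity and the last assertion of the theorem. ∎

## 4. Proof of Theorem B

We use three elementary facts. First, for a weight $F$ with $\langle F\rangle_{R,Q}<\infty$ and a function $0\le e\le1$, Hölder's inequality gives
$$\langle eF\rangle_{R,Q}\le\langle F\rangle_{R,Q}^{1-R/P}\langle e^PF^R\rangle_Q^{1/P}\qquad(R\le P).\tag{9}$$
Here and below, a factor with exponent $1/P=0$ is read as $1$. Second, Jensen's inequality gives
$$\langle\sigma\rangle_Q\le[\sigma]_{A_q}\exp\langle\log\sigma\rangle_Q.\tag{10}$$
Third, let $\varphi_i$ be weights with $\prod_i\varphi_i=1$ and $\sup_Q\prod_i\langle\varphi_i\rangle_{u_i,Q}\le A$. If $u_j<\infty$, then
$$[\varphi_j^{u_j}]_{A_q}\le A^{u_j}\qquad\text{for all }q>u_j\sum_i1/u_i.\tag{11}$$
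Indeed, $\langle\varphi_j^{-1}\rangle_{\tau,Q}\le\prod_{i\ne j}\langle\varphi_i\rangle_{u_i,Q}$ when $1/\tau=\sum_{i\ne j}1/u_i$.

**(i) ⇒ (ii).** We apply Proposition 3 with $a_{j,Q}=1$ and one extra index $*$. Take
$$Y_*=L^\infty,\qquad R_*=P_*=1,\qquad P_j=\infty\quad(0\le j\le m).$$
With $G_j=\max_Qg_{j,Q}$, the left side of (5) is at most $\int\mathcal M(G_0,\dots,G_m)\sum_Qg_{*,Q}$. So (5) holds with $L=\mathcal N$.

Let $h_j\geq0$ with $\|h_j\|_{Y_j}<1$, and take $h_*=\varepsilon=1/2$. Part (a) gives weights $F_j\ge h_j/2$ with $\|F_j\|_{Y_j}\le1$. With $F=\prod_{j=0}^mF_j$, the first inequality in (6) reads $1/F\le2^{m+3}F_*/\rho_*$. The second then gives
$$\langle1/F\rangle_{\infty,Q}\prod_{j=0}^m\langle F_j\rangle_{R_j,Q}\le2^{m+4}\mathcal N .$$
Now (11), applied to $F_0,\dots,F_m,1/F$, proves (ii).

**(ii) ⇒ (iii).** Fix an admissible $\vec p$, with $P_j$ as in §3. By Theorem A and Lemma 4 we must verify (5) with $a_{j,Q}=1$. Normalize $\|(g_{j,Q})_Q\|_{Y_j(\ell^{P_j})}=1$, and let $F_j$ be the majorant of $\|(g_{j,Q})_Q\|_{\ell^{P_j}}$ given by (ii). Put
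$$e_{j,Q}=g_{j,Q}/F_j,\qquad\sigma_j=F_j^{R_j},\qquad F=\prod_{j=0}^mF_j,\qquad\Pi_Q=\prod_{j=0}^m\langle F_j\rangle_{R_j,Q}.$$
By (9) and Hölder's inequality in $Q$, the left side of (5) is at most
$$\sum_Q\prod_j\Big(\frac{\Pi_Q}{\langle\sigma_j\rangle_Q}\int_Qe_{j,Q}^{P_j}\sigma_j\Big)^{1/P_j}\le\prod_j\Big(\int\sigma_j\,\max_Q\frac{\Pi_Q}{\langle\sigma_j\rangle_Q}1_Q\Big)^{1/P_j}.$$
By (10) and Jensen's inequality,
$$\frac{\Pi_Q}{\langle\sigma_j\rangle_Q}\lesssim\exp\langle\log(F/\sigma_j)\rangle_Q\le\langle(F/\sigma_j)^{1/q}\rangle_Q^q .$$
Since $\mathcal B$ is a Muckenhoupt basis, each integral is therefore bounded by a constant times
$$\int M\big((F/\sigma_j)^{1/q}\big)^q\sigma_j\lesssim\int F\lesssim1 .$$

**(iii) ⇒ (iv).** Interior exponents exist because $r<s$.

**(iv) ⇒ (i).** Let $M^\sigma g=\sup_Q\langle|g|\sigma\rangle_Q\langle\sigma\rangle_Q^{-1}1_Q$. We need a fact due to Pérez [P]: if $\sigma\in A_q$ and $1<u\le\infty$, then $M^\sigma$ is bounded on $L^u(\sigma)$, with norm controlled by $[\sigma]_{A_q}$.

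Here is a proof. The case $u=\infty$ is trivial, and by Jensen's inequality we may assume $u$ is so small that $u'\ge q$. Then $\sigma^{1-u}\in A_u$. Since $\langle\sigma\rangle_Q^{-1}\le\langle\sigma^{-1}\rangle_{u/q,Q}$, we have
$$(M^\sigma g)^u\le M\big((\sigma^{-1}M(g\sigma))^{u/q}\big)^q .$$
Therefore $\int(M^\sigma g)^u\sigma\lesssim\int M(g\sigma)^u\sigma^{1-u}\lesssim\int|g|^u\sigma$.

Now let $\vec p$ be as in (iv). Then $K_{\vec p}<\infty$, $R_j<P_j$ and $T_j<\infty$ for all $0\le j\le m$. Let $h_j\ge0$ with $\|h_j\|_{Y_j}<1$, and take $v_j$ from Proposition 3(b) with $\varepsilon=1/2$. By (11), the weights $\sigma_j=v_j^{-T_j}$ lie in some $A_q$, with $q$ and the constants independent of the $h_j$. Put
$$H_j=\big(\sigma_jM^{\sigma_j}(h_j^{R_j}/\sigma_j)\big)^{1/R_j},\qquad H=\prod_{j=0}^mH_j .$$
The bound for $M^{\sigma_j}$ on $L^{P_j/R_j}(\sigma_j)$ says that $\|H_jv_j\|_{P_j}\lesssim\|h_jv_j\|_{P_j}$. Hence $\int H\lesssim1$, by Hölder's inequality and (7).

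Let $c_{j,Q}=\langle h_j^{R_j}\rangle_Q/\langle\sigma_j\rangle_Q$, so that $c_{j,Q}\sigma_j\le H_j^{R_j}$ on $Q$. By (10) and Jensen's inequality,
$$\prod_j\langle h_j\rangle_{R_j,Q}=\prod_j\big(c_{j,Q}\langle\sigma_j\rangle_Q\big)^{1/R_j}\lesssim\Big\langle\prod_j(c_{j,Q}\sigma_j)^{1/R_j}\Big\rangle_{1/2,Q}\le\langle H\rangle_{1/2,Q}.$$
Thus $\mathcal M(h_0,\dots,h_m)\lesssim M(H^{1/2})^2$. Since $M$ is bounded on $L^2(\mu)$, (i) follows.

**A counterexample for general bases.** Take $m=r_1=\theta=1$ and $s=\infty$. Let $\Omega$ be the disjoint union of the sets $\Omega_N=\{o_N,x_{N,1},\dots,x_{N,N}\}$, $N\ge1$, with $\mu\{o_N\}=1$ and $\mu\{x_{N,k}\}=1/N$. Let $\mathcal B$ consist of the pairs $\{o_N,x_{N,k}\}$, and let $\|f\|_X^2=\sum_{x\in\Omega}|f(x)|^2$.

For $Q\subset\Omega_N$ we have
$$\langle|f|\rangle_Q\le\|f1_{\Omega_N}\|_X,\qquad\langle|g|\rangle_Q\le\sqrt2\,\|g1_{\Omega_N}\|_{X'}.$$
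As $\mu(\Omega_N)=2$, the Cauchy–Schwarz inequality in $N$ gives $\mathcal N\le2\sqrt2$.

Now test (3) with $f_Q=1_{\{o_N\}}$ and $b_Q=1_Q$ for the $N$ sets $Q\subset\Omega_N$. This gives $\frac12N^{1/2}\le K_pN^{1/p}$. By Theorem A, extrapolation fails from every $p>2$. ∎

## 5. Proof of Theorem C

We keep the exponents $P_j,T_j$ of §3. Submultiplicativity of the operator norm gives
$$\ell_j(x,y)\le\ell_j(x,z)+\ell_j(z,y),\qquad\ell_j(x,y)+\ell_j(y,x)\ge0.\tag{12}$$
Suppose the $\ell_j$ are locally integrable. Averaging (12) shows that, for all cubes $Q,S$,
$$\ell_j(x,y)\le\beta_{j,Q}(x)+\alpha_{j,Q}(y)\qquad(1\le j\le m),\tag{13}$$
$$\alpha_{j,Q}\le\alpha_{j,S}+\langle\alpha_{j,Q}\rangle_S\qquad(0\le j\le m).\tag{14}$$
By Fubini's theorem, $\langle\alpha_{j,Q}\rangle_S=\langle\beta_{j,S}\rangle_Q$ for $j\ge1$. So $\omega_S=\sum_{j\ge1}(|\alpha_{j,S}|+|\beta_{j,S}|)$ satisfies
$$\langle\alpha_{j,Q}\rangle_S\le\langle\omega_S\rangle_Q\quad(0\le j\le m),\qquad\langle\omega_S\rangle_S\le2B.\tag{15}$$

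**Lemma 5.** *If $B$ and $\mathcal N_{\vec W}$ are finite, then (5) holds for $a_{j,Q}=e^{\theta\alpha_{j,Q}}$, with $L=e^{C(1+B)}\mathcal N_{\vec W}$.*

*Proof.* By the three lattice theorem, there are $3^d$ dyadic lattices such that each cube $Q$ lies in a cube $Q^*$ of one of them, with $|Q^*|\le6^d|Q|$. Splitting the finite sum in (5), we may assume all $Q^*$ belong to one lattice.

Normalize $\|(g_{j,Q})_Q\|_{Y_j(\ell^{P_j})}=1$. Choose weights $G_j\ge\|(g_{j,Q})_Q\|_{\ell^{P_j}}$ with $\|G_j\|_{Y_j}\le2$, and put $e_{j,Q}=g_{j,Q}/G_j$.

To a dyadic cube $S$ attach the $m+2$ functions $\omega_S$ and $(a_{j,S}G_j)^{R_j}$, $0\le j\le m$. They are integrable on $S$, because $B$ and $\mathcal N_{\vec W}$ are finite.

Select the maximal cubes among the $Q^*$. Recursively, inside each selected $S$, select the maximal dyadic subcubes on which one of the functions attached to $S$ has mean greater than $2(m+2)$ times its mean on $S$. These subcubes cover at most half of $S$. The remaining sets $E_S\subset S$ are pairwise disjoint, and $|E_S|\ge|S|/2$.

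Let $S=S(Q)$ be the smallest selected cube containing $Q^*$. The mean over $Q$ of each function attached to $S$ is at most $2(m+2)6^d$ times its mean over $S$. In particular, (14) and (15) give $a_{j,Q}\le e^{CB}a_{j,S}$.

Fix $S$ and write $F_j=a_{j,S}G_j$. By (9) and Hölder's inequality in $Q$,
$$\begin{aligned}\sum_{Q:S(Q)=S}|Q|\prod_j\langle a_{j,Q}g_{j,Q}\rangle_{R_j,Q}&\le e^{C(1+B)}\prod_j\langle F_j\rangle_{R_j,S}^{1-R_j/P_j}\sum_{Q:S(Q)=S}\prod_j\Big(\int_Qe_{j,Q}^{P_j}F_j^{R_j}\Big)^{1/P_j}\\&\le e^{C(1+B)}|S|\prod_j\langle F_j\rangle_{R_j,S}\\&\le2e^{C(1+B)}\int_{E_S}\mathcal M_{\vec W}(G_0,\dots,G_m).\end{aligned}$$
Sum over the selected cubes. ∎

**Proof of (a).** Normalize $\||W_jf_j|\|_{X_j}<1$. Let $h_j=|W_jf_j|^\theta$ for $j\geq1$, and let $h_0\ge0$ with $\|h_0\|_{Y_0}<1$. Apply Proposition 3(b) with $\varepsilon=1/2$ and the data of Lemma 5. Define
$$V_j=v_j^{1/\theta}W_j,\qquad\text{so that}\qquad V=v_0^{-1/\theta}W .$$
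By (13), for every cube $Q$,
$$\|V_j(x)V_j(y)^{-1}\|^\theta\le v_j(x)e^{\theta\beta_{j,Q}(x)}\,\frac{a_{j,Q}(y)}{v_j(y)}.$$
Since $\prod_{j\ge1}v_je^{\theta\beta_{j,Q}}=a_{0,Q}/v_0$, we get
$$[\vec V]_{\vec p}^\theta\le\sup_Q\prod_{j=0}^m\langle a_{j,Q}/v_j\rangle_{T_j,Q}\le2^{m+3}L .$$
Also $|V_jf_j|^\theta=h_jv_j$. As in (8), hypothesis (4) gives
$$\int|Wf|^\theta h_0\le\|Vf\|_p^\theta\,\|h_0v_0\|_{P_0}\le2^{m+2}\,\Phi\big((2^{m+3}L)^{1/\theta}\big)^\theta .$$
Take the supremum over $h_0$. ∎

**Proof of (b).** Take $X_j=L^{q_j}$ and $\theta=\min_jr_j/m$, so that $X=L^q$. Let $A=[\vec W]_{\vec q}$. Let $u_0,\dots,u_m$ be the exponents $t_0,\dots,t_m$ computed from $\vec q$; they are finite. By (a), it suffices to show that
$$B\le C(1+\log A),\qquad\mathcal N_{\vec W}\le CA^C .$$
Fix a cube $Q$ and put $U_j(x)=\langle k_j(x,\cdot)\rangle_{u_j,Q}>0$. Then $\langle\prod_{j\ge1}U_j\rangle_{u_0,Q}\le A$.

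*Step 1: integrability.* Each $U_j$ is finite a.e. on $Q$. From $\|W_j(y)^{-1}\|\le\|W_j(x)^{-1}\|k_j(x,y)$ we get $\|W_j^{-1}\|\in L^{u_j}(Q)$. From $k_j(x,y)\ge\|W_j(x)\|/\|W_j(y)\|$ we get $\prod_j\|W_j\|\in L^{u_0}(Q)$. Since
$$\|W_j\|\le\prod_i\|W_i\|\prod_{i\ne j}\|W_i^{-1}\|,$$
both functions $\log^+\|W_j^{\pm1}\|$ are integrable on $Q$. Together with (12), this gives $\ell_j\in L^1(Q\times Q)$.

*Step 2: the basic estimate.* We claim that $A\ge1$ and
$$\langle e^{\alpha_{j,Q}}\rangle_{u_j,Q}\le A\qquad(0\le j\le m).\tag{16}$$
Jensen's inequality gives $\beta_{j,Q}\le\log U_j$, which proves (16) for $j=0$. Together with $\prod U_j\in L^{u_0}(Q)$, it also shows that each $\log U_j$ is integrable on $Q$.

For $j\ge1$, Jensen's inequality gives
$$\exp\big(u_j\alpha_{j,Q}(y)-u_j\langle\log U_j\rangle_Q\big)\le\big\langle(k_j(\cdot,y)/U_j)^{u_j}\big\rangle_Q .$$
The right side has mean $1$ over $y\in Q$. Hence
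$$\prod_{j=1}^m\langle e^{\alpha_{j,Q}}\rangle_{u_j,Q}\le\exp\Big\langle\log\prod_{j=1}^mU_j\Big\rangle_Q\le A .$$
Each factor on the left is at least $\exp\langle\alpha_{j,Q}\rangle_Q$, which is at least $1$ by (12). This proves the claim.

*Step 3: the bound for $B$.* Fix $j\ge1$ and write $\alpha=\alpha_{j,Q}$, $\beta=\beta_{j,Q}$. We have $\alpha+\beta\ge0$ by (12), and $\langle\alpha\rangle_Q=\langle\beta\rangle_Q$. Therefore
$$\langle\beta^+\rangle_Q=\langle\alpha\rangle_Q+\langle\beta^-\rangle_Q\le2\langle\alpha^+\rangle_Q .$$
By (12), (13), Jensen's inequality and (16),
$$\frac1{|Q|^2}\int_Q\int_Q|\ell_j|\le\frac2{|Q|^2}\int_Q\int_Q\ell_j^+\le6\langle\alpha^+\rangle_Q\le\frac6{u_j}\log(1+A^{u_j}).$$

*Step 4: the bound for $\mathcal N_{\vec W}$.* Let $0\le j\le m$ and $\sigma=e^{u_j\alpha_{j,Q}}$. By (14), and by (16) on an arbitrary cube $S$,
$$\langle\sigma\rangle_S\le A^{u_j}\exp\langle\log\sigma\rangle_S .$$
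We use the reverse Hölder inequality of Hytönen and Pérez [HP]: if $\langle\sigma\rangle_S\le D\exp\langle\log\sigma\rangle_S$ for all cubes $S$, then $\langle\sigma\rangle_{1+\delta,S}\le2\langle\sigma\rangle_S$ for $0<\delta\le c_d/D$. With $\delta=c_dA^{-\max_ju_j}$, this and (16) give
$$\langle e^{\theta\alpha_{j,Q}}\rangle_{(1+\delta)u_j/\theta,\,Q}\le CA^\theta .$$

Define $y_j$ and $z_j$ by
$$\frac1{y_j}=\frac1{R_j}-\frac\theta{u_j},\qquad\frac1{z_j}=\frac1{R_j}-\frac\theta{(1+\delta)u_j}.$$
Then $Y_j=L^{y_j}$, $1\le z_j<y_j$ and $(y_j/z_j)'\le C/\delta$. Hölder's inequality gives
$$\mathcal M_{\vec W}(h_0,\dots,h_m)\le CA^{(m+1)\theta}\prod_{j=0}^mM(|h_j|^{z_j})^{1/z_j}.$$
Recall that $\|M\|_{L^u\to L^u}\le C_du'$, and note that $\sum_j1/y_j=1$. We conclude that
$$\mathcal N_{\vec W}\le CA^{(m+1)\theta}\delta^{-m-1}\le CA^C .$$
No constant in this section depends on $n_1,\dots,n_m$. ∎

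## References

- [BC] M. Bownik, D. Cruz-Uribe, *Extrapolation and factorization of matrix weights*, Math. Ann. 395 (2026), Paper No. 55.
- [C] M. Cao, *Multilinear extrapolation on Banach function spaces*, arXiv:2610.35364.
- [CMM] M. Cao, J. J. Marín, J. M. Martell, *Extrapolation on function and modular spaces, and applications*, arXiv:2101.06253.
- [FGH] K. Fan, I. Glicksberg, A. J. Hoffman, *Systems of inequalities involving convex functions*, Proc. Amer. Math. Soc. 8 (1957).
- [GR] J. García-Cuerva, J. L. Rubio de Francia, *Weighted Norm Inequalities and Related Topics*, North-Holland, 1985.
- [HP] T. Hytönen, C. Pérez, *Sharp weighted bounds involving $A_\infty$*, Anal. PDE 6 (2013).
- [HY] G. Hong, P. Yin, *New matrix-weighted norm inequalities and extrapolation*, arXiv:2610.29118.
- [KN] S. Kakaroumpas, Z. Nieraeth, *Multilinear matrix weights*, arXiv:2412.15026.
- [LMMOV] K. Li, J. M. Martell, H. Martikainen, S. Ombrosi, E. Vuorinen, *End-point estimates, extrapolation for multilinear Muckenhoupt classes, and applications*, arXiv:1902.04951.
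- [LMO] K. Li, J. M. Martell, S. Ombrosi, *Extrapolation for multilinear Muckenhoupt classes and applications*, Adv. Math. 373 (2020).
- [LN] E. Lorist, Z. Nieraeth, *Banach function spaces done right*, Indag. Math. 35 (2024).
- [Lo] G. Ya. Lozanovskii, *On some Banach lattices*, Siberian Math. J. 10 (1969).
- [Ma] B. Maurey, *Théorèmes de factorisation pour les opérateurs linéaires à valeurs dans les espaces $L^p$*, Astérisque 11 (1974).
- [N1] Z. Nieraeth, *Quantitative estimates and extrapolation for multilinear weight classes*, Math. Ann. 375 (2019).
- [N2] Z. Nieraeth, *Extrapolation in general quasi-Banach function spaces*, arXiv:2211.03458.
- [P] C. Pérez, *Weighted norm inequalities for general maximal operators*, Publ. Mat. 35 (1991).
- [R] D. V. Rutsky, *BMO-regularity in lattices of measurable functions on spaces of homogeneous type*, St. Petersburg Math. J. 23 (2012).
- [Sch] A. R. Schep, *Products and factors of Banach function spaces*, Positivity 14 (2010).
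- [SIN] Y. Sawano, M. Izuki, T. Noi, *Vector-valued Hardy–Littlewood maximal inequalities on ball Banach function spaces*, arXiv:2608.15511.
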